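\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\ab{\bar\alpha}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\let\e=\varepsilon
\let\vp=\varphi
\let\la=\lambda
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{\bf A turnpike theorem for a nonlocal KPP equation and optimal growth by knowledge diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\footnotesize
We determine the long-run behavior of the optimally planned economy in the knowledge growth model of Lucas and Moll with Brownian innovation. This is a nonconvex, infinite horizon control problem for a nonlocal KPP equation. We allow general concave learning technologies, under an explicit lower bound on the discount rate.

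We classify all balanced growth paths of the planner and show that exactly one is critical. Every optimal plan starting from a compactly supported distribution converges to it, in shape, policy and growth rate. For log-concave data the optimal plan is unique, and its limit is selected by the initial Pareto exponent. Nash equilibria with compactly supported data grow at a strictly lower rate, and so do the critical waves of Porretta and Rossi.

The proofs rest on a comparison principle for the whole forward-backward optimality system, in the hazard rate order, and on a Liouville theorem for its entire solutions.}
\end{abstract}

\tableofcontents

\section{Introduction}

If producers experiment on their own and imitate those who do better, the distribution of log-productivity obeys the Fisher-KPP equation \cite{KPP}, and sustained growth appears as a traveling wave \cite{Luttmer,Staley}. In the model of Lucas and Moll \cite{LM} imitation takes time away from production, so the rate of learning is the result of a decision.

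We use the diffusive version of the model \cite{ABLLM}. An agent of productivity $e^x$ who spends a fraction $s\in[0,1]$ of her time searching produces $(1-s)e^x$. At rate $\alpha(s)$ she meets a random agent, whose productivity she adopts if it is higher. Between meetings, $x$ is a Brownian motion with generator $\kappa^2\partial_{xx}$. Under a policy $s(t,x)$, the density of agents solves
\be\label{fp}
f_t-\kappa^2f_{xx}=(R-AW)f,\qquad f(0)=\mu,
\ee
where
$$A:=\alpha(s),\qquad W(t,x):=\int_x^{\infty}f\,dy,\qquad R(t,x):=\int_{-\infty}^xAf\,dy .$$

Lucas and Moll study two economies. In the decentralized one, each agent maximizes her own discounted production, which leads to a mean-field game. In the planned one, a single decision maker maximizes
\be\label{payoff}
\cY(s):=\int_0^\infty e^{-\rho t}\int_\R(1-s)e^xf\,dx\,dt .
\ee
The planner takes into account that whoever learns will later be imitated. For $\kappa=0$, Lucas and Moll compute balanced growth paths, that is, traveling waves, of both economies. They find numerically that the planner searches more and grows faster. This raises three questions. Is a balanced path of the planner's first order conditions really optimal? Does an optimally planned economy approach one, and which? Is the decentralized economy always slower?

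The rigorous results that we know of concern the decentralized economy. Its balanced paths were constructed in \cite{BLW} for $\kappa=0$. For $\kappa>0$ it was conjectured in \cite{ABLLM} that compactly supported data lead to a \emph{critical} wave, whose speed satisfies
\be\label{crit}
c=2\kappa\sqrt{\textstyle\int_\R Af\,dx}.
\ee
Such waves were constructed by Papanicolaou, Ryzhik and Velcheva \cite{PRV} and, under general hypotheses, by Porretta and Rossi \cite{PR}. These papers prove neither uniqueness nor convergence. A long time result was obtained in \cite{BNRR} for $\alpha(1)<\kappa^2$, where no balanced path exists. For the planner, first order conditions and numerical methods can be found in \cite{LM,NM}. The problem is not convex, so the usual approach to long time behavior in mean-field models \cite{CLLP} does not apply.

We answer the three questions when $\alpha(1)>\kappa^2$ and $\rho>\kappa^2+2\alpha(1)$:
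\begin{itemize}
\item The planner has exactly one balanced path for each Pareto exponent in an interval $(1,\la_*]$, and no other. Each of them is optimal. The slowest one is the only one that satisfies \eqref{crit}.
\item Every optimal plan with compactly supported initial distribution converges to this critical path. This is the conjecture of \cite{ABLLM}, transposed to the planned economy. A log-concave tail with exponent $\la_0$ selects the exponent $\min\{\la_0,\la_*\}$.
\item From compactly supported data, every Nash equilibrium grows at a strictly lower rate than the optimal plan.
\end{itemize}

The key is the choice of variables. We describe the state by the hazard rate $q=f/W$, and the costate by the social value $J$ of a meeting. The nonlocal equation for $W$ does not preserve the pointwise order \cite{PR}, but it does preserve the order of hazard rates. Moreover $J$ solves a closed backward equation, \eqref{Jeq} below. For Nash equilibria this equation has one more term, of the wrong sign, and the externality counted by the planner cancels it exactly. The planner's system is thus cooperative, although one equation runs forward and the other backward.

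Several tools are borrowed. The use of the derivative of the value function, and the log-concavity of waves, come from \cite{PR}. The hazard rate order and its link with total positivity are classical \cite{Karlin,SS}. Monotone iteration is used for mean-field games in \cite{DFFN}, and the ranking of candidate plans by their initial costate goes back to \cite{Skiba}. Our Liouville theorem adapts the sliding method \cite{BN}, in the form used for entire solutions in \cite{BH}.

Section \ref{sec:results} contains the statements. Section \ref{sec:KPP} deals with the forward equation and Section \ref{sec:system} with the optimality system. The long time behavior is studied in Section \ref{sec:long}.

\section{Assumptions and main results}\label{sec:results}

As in \cite{PR}, the learning technology $\alpha\in C^0([0,1])\cap C^2((0,1])$ satisfies
\be\label{alpha}
\alpha(0)=0,\quad \alpha'>0>\alpha''\ \text{ in }(0,1],\quad \alpha'(0^+)=+\infty,\quad \alpha(1)>\kappa^2 .
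\ee
On the discount rate we assume
\be\label{rho}
\rho>\kappa^2+2\alpha(1).
\ee
Both conditions are in force throughout. The datum $\mu$ is a probability measure with $\int e^xd\mu<\infty$, and $W_0(x):=\mu((x,\infty))$. We consider two classes of data:
\begin{itemize}
\item[(C)] $\mu$ has compact support. In this case we set $\la_0:=+\infty$.
\item[(L)] $W_0$ is positive and log-concave, and $\la_0:=-\lim_{x\to+\infty}\frac1x\log W_0(x)$ belongs to $(1,+\infty]$.
\end{itemize}
Class (L) contains the lognormal distributions of productivity, and the Pareto ones with finite mean.

\subsection{Optimal plans and balanced growth paths}

An \emph{optimal plan} is a measurable $s:(0,\infty)\times\R\to[0,1]$ that maximizes \eqref{payoff} subject to \eqref{fp}. We shall prove that it solves the system
\be\label{planner}
\begin{cases}
f_t-\kappa^2f_{xx}=(R-AW)f,\\
-U_t-\kappa^2U_{xx}+(\rho+AW-R)U=(1-s)e^x,\\
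s=\operatorname{argmax}_{r\in[0,1]}\{(1-r)e^x+\alpha(r)J\},\qquad J:=\int_x^\infty UW\,dy .
\end{cases}
\ee
A \emph{solution}, for $t\geq0$ or for $t\in\R$, is a triple $u=(f,U,s)$ such that $f(t)$ is a probability density with $\int e^xf<\infty$, the function $e^{-x}U$ is bounded, and the equations hold in $W^{1,2}_{p,loc}$ for all $p<\infty$.

A \emph{Nash equilibrium} is defined in the same way, with the term $-RU$ removed from the second equation. This is the formulation of the mean-field game used in \cite{PR,BNRR}, where $U$ is the $x$-derivative of the value function.

We measure growth through the logarithm of mean productivity,
$$X(t):=\log\int_\R e^xf(t,x)\,dx .$$

\begin{definition}
A \emph{balanced growth path} (BGP) with growth rate $c$ is a solution of \eqref{planner} of the form
$$f=\vp(x-ct),\qquad U=e^xz(x-ct),\qquad s=\sigma(x-ct).$$
Its \emph{exponent} is $\la:=\lim_{x\to+\infty}\vp(x)/w(x)$, where $w(x):=\int_x^\infty\vp$. It is \emph{critical} if \eqref{crit} holds.
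\end{definition}

The limit always exists, see Section \ref{sec:waves}. It is the Pareto exponent of the productivity $e^x$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:bgp}
There is $\la_*\in(1,\sqrt{\alpha(1)}/\kappa)$ with the following properties.
\begin{itemize}
\item[$(i)$] A BGP with exponent $\la$ exists if and only if $1<\la\leq\la_*$. It is unique up to translation, and it is the unique optimal plan for its own initial distribution.
\item[$(ii)$] Its growth rate $c(\la)$ is strictly decreasing in $\la$.
\item[$(iii)$] It is critical if and only if $\la=\la_*$. The critical rate $c_*:=c(\la_*)=2\kappa^2\la_*$ is a strictly decreasing function $c_*(\rho)$ of the discount rate.
\end{itemize}
\end{theorem}

We call $\vp_\la,\sigma_\la$ the profiles normalized by $\int e^x\vp_\la=1$. The next theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
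Let $\mu$ satisfy {\rm(C)} or {\rm(L)}, and let $\la:=\min\{\la_0,\la_*\}$.
\begin{itemize}
\item[$(i)$] Optimal plans exist, and each of them solves \eqref{planner}. The optimal plan is unique if $W_0$ is continuous and log-concave. In case {\rm(L)} it is the only solution of \eqref{planner} with datum $\mu$.
\item[$(ii)$] Every solution of \eqref{planner} with datum $\mu$, hence every optimal plan, satisfies
$$X'(t)\to c(\la),\qquad f(t,X(t)+\cdot)\to\vp_\la,\qquad s(t,X(t)+\cdot)\to\sigma_\la$$
as $t\to+\infty$. The last two limits are uniform on $\R$, and the density also converges in $L^1((1+e^x)dx)$.
\end{itemize}
\end{theorem}

The last result bounds the decentralized economy between two less patient planners.

\begin{theorem}\label{thm:nash}
There is $\delta>0$, depending only on $\alpha,\kappa,\rho$, such that:
\begin{itemize}
\item[$(i)$] Every Nash equilibrium with compactly supported datum satisfies
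$$c_*(\rho+\alpha(1))\leq\liminf_{t\to+\infty}\frac{X(t)}t\leq\limsup_{t\to+\infty}\frac{X(t)}t\leq c_*(\rho+\delta)<c_*(\rho).$$
\item[$(ii)$] Every Nash equilibrium which is a traveling wave satisfying \eqref{crit} has speed at most $c_*(\rho+\delta)$.
\item[$(iii)$] If $W_0$ is continuous and log-concave, then $s$ and $W$ in any Nash equilibrium are everywhere less than or equal to their values in the optimal plan.
\end{itemize}
\end{theorem}

\begin{remark}
Let us comment on the scope of these results.
\begin{itemize}
\item[(a)] A bound like \eqref{rho} is needed in Theorem \ref{thm:main}. Take $W_0=\min\{1,e^{-\la_0x}\}$ and a constant policy $s<1$, with $\la_0$ and $s$ close to $1$. Then $W$ solves the Fisher-KPP equation and spreads at speed $\kappa^2\la_0+\alpha(s)/\la_0$, see \cite{Bramson}. So the payoff can be infinite whenever $\rho<\kappa^2+\alpha(1)$. We do not claim that the factor $2$ in \eqref{rho} is optimal.
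\item[(b)] Theorem \ref{thm:nash}$(ii)$ applies to the critical waves of \cite{PR}. For general Nash equilibria we only bound the growth rate; we do not prove their convergence.
\end{itemize}
\end{remark}

From now on $\kappa=1$. This amounts to replacing $(t,\alpha,\rho,U)$ with $(\kappa^2t,\alpha/\kappa^2,\rho/\kappa^2,\kappa^2U)$. We set
$$\ab:=\alpha(1)>1,\qquad \nu:=\rho-1-\ab>\ab,$$
and we identify a policy $s$ with $A=\alpha(s)\in[0,\ab]$.

\section{The nonlocal KPP equation}\label{sec:KPP}

In this section $A$ is an arbitrary measurable policy.

\subsection{Preliminary facts}

Let $\Gamma_t$ be the heat kernel. The map $f\mapsto(R-AW)f$ is a bounded quadratic map on $L^1$ and on $L^1((1+e^x)dx)$, with values of zero integral. Also, $|R-AW|\leq\ab$ for probability densities. Hence \eqref{fp} has a unique mild solution, which is a probability density for $t>0$. Integrating in $x$ gives
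$$W_t=W_{xx}+RW,$$
and therefore
\be\label{heat}
e^{-\ab t}\Gamma_t*\mu\leq f\leq e^{\ab t}\Gamma_t*\mu,\qquad \Gamma_t*W_0\leq W\leq e^{\ab t}\Gamma_t*W_0 .
\ee
By interior estimates, $f$ and $f_x$ are bounded and H\"older continuous for $t\geq1$, uniformly in $A$ and $\mu$. The same estimates and uniqueness give \emph{stability}: if $A_n\to A$ weakly-$*$ and $\mu_n\to\mu$ weakly, then $f_n(t)\to f(t)$ in $L^1$ and locally uniformly, for $t>0$. If $\mu_n=\mu$, this also holds in $L^1((1+e^x)dx)$.

Set $Z(t,x):=\int_x^\infty e^yW\,dy$, so that $Z(t,-\infty)=e^{X(t)}$. We have
\be\label{X}
X'=1+\int_\R e^{x-X}RW\,dx\in[1,1+\ab],\quad W\leq e^{X-x},\quad e^X-e^x\leq Z\leq e^X .
\ee

The hazard rate $q:=f/W=-(\log W)_x$ solves
\be\label{q}
q_t=q_{xx}-2qq_x-Af .
\ee
It satisfies $0<q\leq C(1+|x|)$, locally uniformly in $t>0$. By \eqref{heat} it suffices to check this for $A=0$. Fix $M>0$ with $W_0(-M)>0$, and split $\int\Gamma_t(x-y)d\mu(y)$ at $x-y=2|x|+2M$. One part is controlled by $\Gamma_t(\xi)\leq C(1+\xi^+)\int_\xi^\infty\Gamma_t$. The other is at most $\Gamma_t(2|x|+2M)\leq CW(t,x)$.

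For two solutions, the difference $b:=q_2-q_1$ satisfies
\be\label{b}
b_t-b_{xx}+2q_2b_x+(2\partial_xq_1+A_2W_2)\,b=(A_1W_1-A_2W_2)\,q_1 .
\ee

\subsection{Comparison in the hazard rate order}

For nonnegative functions we write
$$W_1\preceq W_2\quad\iff\quad W_1(y)W_2(x)\leq W_1(x)W_2(y)\ \text{ for all }x<y .$$
For tails of probability measures this implies $W_1\leq W_2$. For positive densities it is equivalent to $q_1\geq q_2$. Convolution with $\Gamma_t$ preserves $\preceq$, because the Gaussian kernel is totally positive \cite{Karlin}.

Translations are denoted by a superscript: $W^\theta(t,x):=W(t,x-\theta)$, and likewise for $f,q,A$. The functions $U,J,Z$ are also multiplied by $e^\theta$. Thus $u^\theta$ solves \eqref{planner} whenever $u$ does.

\begin{lemma}\label{lem:kato}
Let $f_1,f_2$ be probability densities with $q_i\leq C(1+|x|)$ on $[t_0,t_1]\times\R$. Assume that $q_1$ solves \eqref{q} with policy $A_1$, and that $q_2$ satisfies \eqref{q} with policy $A_2$ and ``$\leq$'' in place of ``$=$''. Then $N(t):=\int(q_2-q_1)^+dx$ satisfies
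$$N(t)\leq N(t_0)+\int_{t_0}^t\Big(\ab N+\int_\R(A_1-A_2)^+f_1\,dx\Big)dt' .$$
\end{lemma}

\begin{proof}
We may assume $N(t_0)<\infty$. By Kato's inequality,
\be\label{kato}
\partial_tb^+-\partial_{xx}b^++\partial_x\big((q_1+q_2)b^+\big)\leq(A_1f_1-A_2f_2)\mathbf 1_{b>0}.
\ee
We test with $\chi_n:=(1+x^2/n^2)^{-2}$. The quantity $|\chi_n''|+(1+|x|)|\chi_n'|$ is at most $C\chi_n$ and tends to $0$ pointwise. The right-hand side has integral at most $\ab$. So $N$ is bounded by Gronwall's lemma, and the cutoff terms vanish as $n\to\infty$. Finally,
$$A_1f_1-A_2f_2\leq(A_1-A_2)^+f_1+A_2(f_1-f_2),$$
and, since $W_2/W_1=\exp(-\int_{-\infty}^xb)$,
\be\label{ff}
f_1-f_2=f_1\Big(1-\frac{W_2}{W_1}\Big)-W_2b\leq f_1\int_{-\infty}^xb^+\,dy-W_2b .
\ee
Integrating over $\{b>0\}$ gives the result.
\end{proof}

\begin{proposition}\label{pro:forward}
If $A_1\leq A_2$ and $W_1(0)\preceq W_2(0)$, then $W_1(t)\preceq W_2(t)$ for all $t>0$.
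\end{proposition}

\begin{proof}
Convolve both data with $\Gamma_\e$, then replace their hazard rates by the minimum with $n$. This preserves the order, so by stability we may assume that the initial hazard rates are at most $n$. Then $q_i\leq ne^{\ab t}$ by \eqref{heat}, and Lemma \ref{lem:kato} gives $N\equiv0$.
\end{proof}

\begin{corollary}\label{cor:forward}
\begin{itemize}
\item[$(i)$] If $A$ is nonincreasing in $x$ and $\mu$ satisfies {\rm(L)}, then $q(t,\cdot)$ is nondecreasing and $q(t,+\infty)=\la_0$ for all $t$.
\item[$(ii)$] If $q(t_0,\cdot)\leq\beta$ on $(-\infty,x_0)$, then
$$q(t_0+\tau,x)\leq\beta+\frac{(x-x_0)^+}{2\tau}+\frac1{\sqrt{2\tau}}\qquad\text{for all }\tau>0 .$$
\item[$(iii)$] Let $\mathcal N$ be the tail of $\Gamma_1$. If $\mu$ satisfies {\rm(C)}, then $\mathcal N^{-L}\preceq W(1)\preceq\mathcal N^L$ for some $L$.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Log-concavity means that $W\preceq W^\theta$ for all $\theta>0$. It is preserved because $A\leq A^\theta$. The rate of decay is preserved by \eqref{heat}.

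$(ii)$ Let $g:=e^{-\beta x}\mathbf 1_{x<x_0}$, so that $g\preceq W(t_0)$. Comparison with the policy $0$ gives $\Gamma_\tau*g\preceq\Gamma_\tau*W(t_0)\preceq W(t_0+\tau)$. The hazard rate of $\Gamma_\tau*g$ is
$$\beta+\frac1{\sqrt{2\tau}}\,\psi\Big(\frac{x-x_0-2\beta\tau}{\sqrt{2\tau}}\Big),$$
where $\psi(\xi)\leq\xi^++1$ is the hazard rate of the standard normal law.

$(iii)$ The tail $W_0$ lies between those of two Dirac masses. For the lower bound we compare with the policy $0$. For the upper bound we may assume $A=\ab$ and $\mu=\delta_0$.

Since $\psi'=\psi(\psi-\xi)$, the standard normal density is at most $C\psi'$. Hence, for $K$ large and all $\e,t\in(0,1]$, the density $f_2:=\Gamma_{t+\e}(x-Kt)$ satisfies
$$\partial_tq_2-\partial_{xx}q_2+2q_2\partial_xq_2=-K\partial_xq_2\leq-\ab f_2 .$$
By Lemma \ref{lem:kato}, the solution with datum $\Gamma_\e$ satisfies $W(1)\preceq W_2(1)$. We then let $\e\to0$.
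\end{proof}

\section{The optimality system}\label{sec:system}

\subsection{The backward equation}

Let
$$H(x,J):=\max_{s\in[0,1]}\{(1-s)e^x+\alpha(s)J\},$$
and let $a(e^{-x}J)$ be the value of $\alpha$ at the maximizer. The function $a$ is continuous and vanishes on $(-\infty,0]$. It is strictly increasing and locally Lipschitz on $(0,1/\alpha'(1)]$, and equals $\ab$ afterwards. We have $\partial_JH=a\in[0,\ab]$. Define
$$\cL_qJ:=-J_t-J_{xx}-2qJ_x+\rho J,$$
$$G[J,W](x):=\int_x^\infty\big[H(y,J(y))-H(x,J(x))\big]f(y)\,dy .$$

Let $W$ come from any policy. If $e^{-x}U$ and $e^{-x}n$ are bounded, then
\be\label{identity}
-U_t-U_{xx}+(\rho-R)U=n\quad\Longrightarrow\quad\cL_q\Big(\int_x^\infty UW\Big)=\int_x^\infty nW .
\ee
Indeed, for $J=\int_x^\infty UW$ the terms containing $R$ cancel, and
$$J_t=U_xW-UW_x+\rho J-\int_x^\infty nW,\qquad J_{xx}+2qJ_x=-U_xW+UW_x .$$
In particular, the choice $U=e^x$ gives $\cL_qZ\leq\rho Z$.

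For a solution of \eqref{planner} we have $n=(1-s)e^x+AJ_x$, which is the $x$-derivative of $H(x,J(t,x))$. Therefore
\be\label{Jeq}
\cL_qJ=G[J,W].
\ee

We study this equation up to a horizon $T\leq\infty$, among continuous $W^{1,2}_{p,loc}$ functions bounded by $Ce^{(1+\ab)t}$. For entire solutions, the results below are applied on each half-line $t>t_0$. They also hold for any larger discount rate.

\begin{lemma}\label{lem:mp}
Let $0\leq\beta(t,x)\leq\ab$ and $M\geq0$. Assume that
$$\cL_qD\leq\int_x^\infty\big[(\beta D)(y)-(\beta D)(x)\big]f(y)\,dy+Me^{(1+\ab)t}\qquad\text{for }t<T,$$
and that $D(T)\leq0$ if $T<\infty$. Then $D\leq Me^{(1+\ab)t}/(\nu-\ab)$. In particular, \eqref{Jeq} has a comparison principle.
\end{lemma}

\begin{proof}
With $N:=\sup e^{-(1+\ab)t}D^+$, we have $\cL_qD+\beta WD\leq(\ab N+M)e^{(1+\ab)t}$. The drift grows at most linearly, so the maximum principle for bounded functions holds on $[t,S]\times\R$, for $0<t<S<T$. Since $\cL_qe^{(1+\ab)t}=\nu e^{(1+\ab)t}$, letting $S\to T$ gives $N\leq(\ab N+M)/\nu$. For the last statement, take for $\beta$ a difference quotient of $H$.
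\end{proof}

\begin{proposition}\label{pro:J}
Let $W$ come from any policy. Equation \eqref{Jeq}, with $J(T)=0$ if $T<\infty$, has a unique solution $J=J_T[W]$. It satisfies
\be\label{bounds}
0\leq-J_x\leq\frac{e^xW}\nu,\qquad 0\leq J\leq\frac Z\nu,\qquad G[J,W]\geq\Big(1-\frac{\ab}\nu\Big)Z ,
\ee
and $G[J,W]\leq Z$. If $T=\infty$, then also
\be\label{lower}
J\geq Z/(\rho+\ab).
\ee
\end{proposition}

\begin{proof}
Keep $W$ and $R$ fixed. Given a continuous $\tilde U$ with $0\leq\tilde U\leq e^x/\nu$, let $s$ be the maximizer associated with $\int_x^\infty\tilde UW$. Solve
$$-U_t-U_{xx}+(\rho+\alpha(s)W-R)U=(1-s)e^x,$$
with $U(T)=0$ if $T<\infty$. The equation for $e^{-x}U$ has bounded coefficients, and its zero order coefficient is at least $\nu$. So $0\leq U\leq e^x/\nu$, and $\tilde U\mapsto U$ is continuous and compact for locally uniform convergence. The Schauder-Tychonoff theorem gives a fixed point.

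By \eqref{identity}, $J:=\int_x^\infty UW$ solves \eqref{Jeq}. It is unique by Lemma \ref{lem:mp}. Since $n\leq e^x$, we have $G\leq Z$. Since $e^x\leq H\leq e^x+\ab J$, we also have
$$G[J,W]\geq\int_x^\infty(e^y-e^x)f\,dy-\ab JW\geq Z-\ab J .$$
This proves \eqref{bounds}. It also gives $(\cL_q+\ab)J\geq Z$, while $(\cL_q+\ab)Z\leq(\rho+\ab)Z$. Hence \eqref{lower} holds.
\end{proof}

The positivity of $G$ is what makes the system cooperative.

\begin{proposition}\label{pro:backward}
Let $W_1(t)\preceq W_2(t)$ for all $t$, and set $r:=W_2/W_1$. Let $J_1=J_T[W_1]$ and $J_2=J_\infty[W_2]$ correspond to discount rates $\rho_1\geq\rho_2=\rho$.
\begin{itemize}
\item[$(i)$] The difference $D:=J_2-J_1$ is nonnegative, and
\be\label{D}
(\cL_{q_2}+\ab)D\geq(\rho_1-\rho_2)J_1+\Big(1-\frac{\ab}\nu\Big)\int_\R Z_1(\max\{x,y\})\,r_y\,dy\geq0 .
\ee
\item[$(ii)$] Assume that for each $t<T$ there is $x_0$ with $r(t,x_0)\geq1+\delta$ and $Z_1(t,x_0)\geq\delta e^{X_1(t)}$. Then $J_2\geq(1+\delta')J_1$, where $\delta'>0$ depends only on $\delta,\rho,\ab$.
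\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Let $n$ be the $x$-derivative of $H(x,J_1)$, so that $G[J_1,W_i]=\int_x^\infty nW_i$. We have $r_y\geq0$ and $r(-\infty)=1$. By Fubini's theorem,
$$G[J_1,W_2](x)-G[J_1,W_1](x)=\int_\R G[J_1,W_1](\max\{x,y\})\,r_y\,dy\geq0 .$$
Moreover $\cL_{q_2}J_1\leq\cL_{q_1}J_1$, because $q_2\leq q_1$ and $\partial_xJ_1\leq0$. So $J_1$ is a subsolution of the equation for $J_2$, and $D\geq0$. Then $G[J_2,W_2]-G[J_1,W_2]\geq-\ab D$, and \eqref{D} follows from \eqref{bounds}.

$(ii)$ The integral in \eqref{D} is at least $\delta Z_1(\max\{x,x_0\})\geq\delta^2Z_1(x)$. On the other hand, $(\cL_{q_2}+\ab)Z_1\leq(\rho+\ab)Z_1$. If $T<\infty$, then $D(T)\geq Z_1(T)/(\rho+\ab)$ by \eqref{lower}. Hence $D\geq\e Z_1\geq\e\nu J_1$ for a small $\e>0$.
\end{proof}

\subsection{Existence of optimal plans and necessary conditions}

\begin{proposition}\label{pro:opt}
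For every $T\leq\infty$, the payoff \eqref{payoff} restricted to $(0,T)$ has a maximizer. Every maximizer satisfies $A=a(e^{-x}J_T[W])$ almost everywhere.
\end{proposition}

\begin{proof}
The output at time $t$ is at most $Ce^{(1+\ab)t}$, and $\alpha^{-1}$ is convex. By stability, the payoff is weakly-$*$ upper semicontinuous in $A$. So a maximizer $A=\alpha(s)$ exists.

Fix $0<t_0<t_1<T$ and a policy $B=\alpha(s_B)$ equal to $A$ for $t\notin[t_0,t_1]$. Let $f_\e$ correspond to $A+\e(B-A)$. Take $S=T$ if $T<\infty$, and any $S>t_1$ otherwise.

\smallskip\noindent{\em The distant future.}
Lemma \ref{lem:kato}, used in both directions, gives $\|q_\e(t)-q(t)\|_{L^1}\leq C\e e^{\ab t}$. We also have
$$|f_\e-f|\leq W|q_\e-q|+(f+f_\e)\|q_\e-q\|_{L^1},\qquad e^xW\leq e^X .$$
Hence $\int e^x|f_\e-f|\leq C\e e^{(1+2\ab)t}$. The times $t>S$ thus change the payoff by at most $\e\,\omega(S)$, where $\omega(S)=Ce^{-(\nu-\ab)S}$ if $T=\infty$, and $\omega(S)=0$ otherwise.

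\smallskip\noindent{\em Linearization on $[0,S]$.}
The nonlinearity in \eqref{fp} is polynomial, so $f_\e=f+\e\dot f+o(\e)$ in $L^1((1+e^x)dx)$. Optimality and the convexity of $\alpha^{-1}$ give
\be\label{var}
\int_0^S\!\!\int_\R e^{-\rho t}e^x\big[(s-s_B)f+(1-s)\dot f\,\big]\leq\omega(S).
\ee
The function $b:=-\partial_\e q_\e|_{\e=0}$ vanishes for $t\leq t_0$, and it is bounded in $L^1(\R)$ by the previous step. It satisfies
$$b_t=b_{xx}-2(qb)_x+A\dot f+(B-A)f,\qquad \dot f=f\int_{-\infty}^xb\,dy-Wb .$$

\smallskip\noindent{\em Duality.}
Let $J$ solve the linear problem
$$\cL_qJ=\int_x^\infty[g(y)-g(x)]f(y)\,dy,\qquad g:=(1-s)e^x+AJ,\qquad J(S)=0 .$$
It exists by the contraction estimate in the proof of Lemma \ref{lem:mp}, and $|J|\leq Ce^{(1+\ab)t}$ with $C$ independent of $S$. By Fubini's theorem, $\int b\,\cL_qJ=\int g\dot f$.

We test the equation of $b$ with $e^{-\rho t}J\chi_n$. Rescaled local estimates give $|J_x|\leq C(1+|x|)$ on $[t_0,S]$, so the cutoff terms vanish as in Lemma \ref{lem:kato}. We obtain
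$$\int_0^S\!\!\int_\R e^{-\rho t}(1-s)e^x\dot f=\int_0^S\!\!\int_\R e^{-\rho t}(B-A)Jf .$$
Insert this in \eqref{var}. If $T=\infty$, let $S\to\infty$ along a sequence, independent of $B$, on which $J$ converges. Since $B$ is arbitrary and $f>0$, we find $g=H(x,J)$ almost everywhere. So $J$ solves \eqref{Jeq}, and $A=a(e^{-x}J)$.
\end{proof}

\subsection{Uniqueness and comparison}

Given $\mu$, define $\cS_\mu A:=a(e^{-x}J_\infty[W])$, where $W$ is generated by $A$. By the proof of Proposition \ref{pro:J}, the fixed points of $\cS_\mu$ are exactly the solutions of \eqref{planner} with datum $\mu$. They are nonincreasing in $x$.

By Propositions \ref{pro:forward} and \ref{pro:backward}, $\cS_\mu A$ is nondecreasing with respect to $A$, and with respect to $W_0$ for the order $\preceq$. It is continuous along monotone sequences of policies, by stability and the uniqueness of $J$. Hence the iterates of $0$ and of $\ab$ converge to a minimal and a maximal solution, and
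\be\label{tarski}
A\leq\cS_\mu A\ \Longrightarrow\ A\leq A_{\max},\qquad A\geq\cS_\mu A\ \Longrightarrow\ A\geq A_{\min}.
\ee

\begin{proposition}\label{pro:unique}
If $W_0$ is continuous and log-concave, then $A_{\max}$ is the unique optimal plan. If $\mu$ satisfies {\rm(L)}, then $A_{\min}=A_{\max}$.
\end{proposition}

\begin{proof}
{\em Step 1. The maximal solution is optimal.}
Along a solution of \eqref{planner},
$$\frac d{dt}\int Uf=\rho\int Uf-\int(1-s)e^xf .$$
The initial hazard rate $q_0$ is nondecreasing on $\{W_0>0\}$, vanishes at $-\infty$ and is not identically zero. Hence
$$\cY=\int U(0,x)\,d\mu=\int(-J_x)(0,x)\,q_0(x)\,dx=\int_{\{W_0>0\}}J(0,x)\,dq_0(x).$$
Let $J$ belong to an optimal plan, and set $D:=J_{\max}-J\geq0$. Optimality forces $D(0,x_0)=0$ at some point where $W_0(x_0)>0$. By \eqref{heat}, hazard rates are bounded near $(0,x_0)$. So \eqref{D} and the strong maximum principle give $D\equiv0$.

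\smallskip\noindent{\em Step 2. Comparison with finite horizons.}
Assume (L), and let $W,J$ belong to $A=A_{\min}$. Let $A_T,W_T,J_T$ belong to a maximizer for a horizon $T<\infty$. We claim that $A_T\leq A$.

By \eqref{heat}, \eqref{bounds} and \eqref{lower}, we have $J_T\leq CJ$ on $[0,T]\times\R$. Since $J^\theta\geq e^\theta J$ for $\theta\geq0$, there is a smallest $\theta\geq0$ such that $J_T\leq J^\theta$. Suppose that $\theta>0$.

Then $W_T\preceq W^\theta$ by Proposition \ref{pro:forward}. Fix $x_0$ with $W_0(x_0)<1$. The ratio $W^\theta/W_T$ is larger than $1$ at $(0,x_0)$. If it were $1$ at some $(t,x_0)$, the hazard rates would agree on $(-\infty,x_0)$ at time $t$. By \eqref{b} and the strong maximum principle they would agree at all earlier times, which is absurd. So the ratio is at least $1+\delta$ on $[0,T]\times\{x_0\}$. Proposition \ref{pro:backward}$(ii)$ gives
$$J^\theta\geq(1+\delta')J_T .$$

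Now $|J_x|/J\leq Ce^xW/Z\leq CW(t,x)/W(t,x+1)$. If $\la_0<\infty$, this is bounded by Corollary \ref{cor:forward}$(i)$. Then $\theta$ can be decreased, a contradiction.

If $\la_0=\infty$, the same argument works on $[0,T]\times(-\infty,L]$ for any $L$. By \eqref{heat} and log-concavity, $q\to\infty$ as $x\to+\infty$, uniformly on $[0,T]$. Hence $Z^{\theta/2}/Z\to\infty$, and $J_T\leq CJ\leq J^{\theta/2}$ for $x\geq L$ if $L$ is large. Again $\theta$ can be decreased. The claim follows.

\smallskip\noindent{\em Step 3. Conclusion.}
As $T\to\infty$, the policies $A_T$, extended by $0$, form a maximizing family for \eqref{payoff}. Any weak-$*$ limit is optimal, so it equals $A_{\max}$. It is at most $A_{\min}$ by Step 2.
\end{proof}

Propositions \ref{pro:opt} and \ref{pro:unique} prove Theorem \ref{thm:main}$(i)$. Together with \eqref{tarski}, they give a comparison principle for the whole system.

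\begin{corollary}\label{cor:CP}
Let $\hat u$ be a solution of \eqref{planner} whose datum satisfies {\rm(L)}. Let $W$ be generated by a policy $A$ and a datum $\mu$. If $A\leq\cS_\mu A$ and $W_0\preceq\hat W(0)$, then $A\leq\hat A$ and $W(t)\preceq\hat W(t)$ for all $t$. The same holds with all inequalities reversed.
\end{corollary}

\section{Traveling waves and long time behavior}\label{sec:long}

Unless otherwise stated, $y:=x-X(t)$. By \eqref{X}, \eqref{bounds} and \eqref{lower}, there is $L_0\geq1$ such that every solution of \eqref{planner} satisfies
\be\label{sat}
A=\ab\ \text{ for }y\leq-L_0,\qquad A\leq a(e^{-y}/\nu)\ \text{ everywhere}.
\ee

Let $\Phi_\tau u:=u^{-X(\tau)}(\tau+\cdot,\cdot)$ be the solution seen from the point $(\tau,X(\tau))$. Suppose that, in the limit along a sequence $\Phi_{\tau_n}u$, no mass of $(1+e^x)f$ escapes to $\pm\infty$. By interior estimates, a subsequence then converges to an entire solution. Here convergence means that $f,f_x,U,s,X'$ converge locally uniformly, and that $f(t)$ converges in $L^1((1+e^x)dx)$.

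\subsection{A sliding lemma}

\begin{definition}
An entire solution of \eqref{planner} is a \emph{front with exponent} $\la\in(1,\infty)$ if $q\leq\la$ and, uniformly in $t\in\R$,
$$W\to1\ \text{ as }y\to-\infty,\qquad q\to\la\ \text{ as }y\to+\infty,\qquad q_x\geq0\ \text{ for $y$ large}.$$
\end{definition}

The closure of $\{\Phi_\tau u:\tau\in\R\}$ is then compact and consists of fronts with exponent $\la$. By \eqref{q} and interior estimates, $q_x$ is bounded. So $q\to0$ uniformly as $y\to-\infty$, and $W_t/W=q^2-q_x+R$ is bounded. Since $Z\geq e^xW/(\la-1)$, the ratio $J_x/J$ is bounded too. Finally, for every $L$,
\be\label{interior}
\inf_{y\geq-L}q>0,\qquad \sup_{y\leq L}q<\la .
\ee
This follows by compactness, because every front satisfies $0<q<\la$ by the strong maximum principle.

\begin{lemma}\label{lem:slide}
Let $u_1,u_2$ be fronts with discount rates $\rho_1\geq\rho_2$ and exponents $\la_1\geq\la_2$. Assume that $X_1-X_2$ is bounded and that $W_1\leq CW_2$. Then $\rho_1=\rho_2$, and there are $\theta\in\R$ and a sequence $(t_n)$ such that:
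\begin{itemize}
\item[$(i)$] $W_1(t)\preceq W_2^\theta(t)$ for all $t$;
\item[$(ii)$] $u_1$ and $u_2^\theta$, both seen from $(t_n,X_1(t_n))$, converge to the same front.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y:=x-X_1(t)$, and let $\Theta$ be the closed set of all $\theta$ for which $(i)$ holds.

\smallskip\noindent{\em Step 1. The tails.}
We claim that $\theta\in\Theta$ if, for some $L,L'>0$ and all $t$,
\begin{itemize}
\item[(a)] $A_1=A_2^\theta=\ab$ and $W_1,W_2^\theta\geq2/3$ for $y\leq-L$;
\item[(b)] $q_1\geq q_2^\theta$ for $-L\leq y\leq L'$;
\item[(c)] $\partial_xq_1\geq0$, $W_1\leq W_2^\theta$ and $J_1\leq J_2^\theta$ for $y\geq L'$.
\end{itemize}
Let $b:=q_2^\theta-q_1$ and $N(t):=\int_{y<-L}b^+\leq\log\frac32$. We integrate \eqref{kato} over $\{y<-L\}$, on whose boundary $b\leq0$, and we use \eqref{ff}. This gives $N'\leq\ab(\frac13-\frac23)N$. Since $N$ is bounded on $\R$, it vanishes.

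For $y>L'$, the right-hand side of \eqref{b} is nonpositive and the zero order coefficient is nonnegative. On a strip $\{L'<y<M,\ t\in\R\}$ the maximum principle holds for bounded functions, because the width and the drift are bounded. So $b\leq\sup_{y=M}b^+$ there. This bound tends to $0$ as $M\to\infty$, since $\la_1\geq\la_2$.

\smallskip\noindent{\em Step 2. Large $\theta$ belong to $\Theta$.}
Fix $L$ so that (a) holds for all $\theta\geq0$ and $\partial_xq_1\geq0$ for $y\geq L$. Take $L'=L+\theta$. As $\theta\to\infty$, we have $q_2^\theta\to0$ on $\{y\leq\theta/2\}$ and $q_1\to\la_1$ on $\{y\geq\theta/2\}$. So \eqref{interior} gives (b). For $y\geq L'$ it also gives $W_2^\theta\geq e^{\delta\theta}W_2\geq W_1$, with some $\delta>0$. Finally, $J_1\leq CJ_2\leq J_2^\theta$ by \eqref{bounds} and \eqref{lower}. Thus (c) holds.

\smallskip\noindent{\em Step 3. Contact.}
The set $\Theta$ is bounded below, since $\theta\in\Theta$ implies $X_1\leq X_2+\theta$. After a translation, $\min\Theta=0$. Then $J_1\leq J_2$ by Proposition \ref{pro:backward}. Take $L=L'\geq1$ so large that (a) holds for $|\theta|\leq1$ and $\partial_xq_1\geq0$ for $y\geq L$.

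Suppose that $\inf_{|y|\leq L}(q_1-q_2)>0$. Then $W_2\geq(1+\delta)W_1$ for $y\geq0$, and Proposition \ref{pro:backward}$(ii)$ yields $J_2\geq(1+\delta')J_1$. The $x$-derivatives of $q_2$, $\log W_2$ and $\log J_2$ are bounded. So (b) and (c) hold for small $\theta<0$, a contradiction. Hence $q_1-q_2\to0$ along a sequence $(t_n,x_n)$ with $|x_n-X_1(t_n)|\leq L$.

\smallskip\noindent{\em Step 4. The limits coincide.}
Seen from $(t_n,X_1(t_n))$, the two fronts converge along a subsequence. In the limit $b=q_2-q_1$ is nonpositive and vanishes somewhere at $t=0$, while $A_1W_1\leq A_2W_2$. By \eqref{b} and the strong maximum principle, $b=0$ and $A_1=A_2$ for $t\leq0$.

Since $a$ is strictly increasing where $0<a<\ab$, we get $J_1=J_2$ for each $t\leq0$ and $x$ large. The backward inequality \eqref{D} propagates this equality to all later times. Thus $J_1\equiv J_2$ and $\rho_1=\rho_2$. The policies agree at all times, so the limits coincide.
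\end{proof}

\subsection{Balanced growth paths and a Liouville theorem}\label{sec:waves}

In a BGP the policy is locally Lipschitz and nonincreasing. By \eqref{sat} it equals $\ab$ near $-\infty$ and tends to $0$ at $+\infty$. The tail solves $w''+cw'+Rw=0$. Set $I:=\int A\vp<\ab$. For such waves, \cite[Proposition 3.12]{PR} states that $I\leq c^2/4$ and that $q=-w'/w$ is increasing, with limit
$$\la=\frac c2-\sqrt{\frac{c^2}4-I}.$$
So $c\geq2\la$, with equality exactly for critical waves. Since $\int e^x\vp<\infty$, we have $\la>1$. Hence a BGP is a front, and its profile satisfies (L).

We need the behavior at both ends. Near $-\infty$, $w$ solves the Fisher-KPP ordinary differential equation. So, for some $k>0$,
\be\label{left}
q(x)\sim ke^{\gamma(c)x},\qquad\text{where }\gamma(c)>0\text{ solves }\gamma^2+c\gamma=\ab .
\ee
Note that $\gamma(c)$ is decreasing. Next, $p:=\la-q>0$ satisfies
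\be\label{p}
p'=-(c-2\la)p-p^2+\int_x^\infty A\vp ,
\ee
and the integral is $O(e^{-x})$. If $c>2\la$, then $p$ is integrable at $+\infty$, so $we^{\la x}$ has a positive limit. If $c=2\la$, then $v:=we^{\la x}$ is increasing, and $v''=(I-R)v$ is positive and exponentially small. In this case, as $x\to+\infty$,
\be\label{right}
w\sim k'xe^{-\la x},\qquad q=\la-x^{-1}+O(x^{-2}),\qquad q'=x^{-2}+O(x^{-3}).
\ee

\begin{lemma}\label{lem:speed}
Consider a BGP with rate $c$ and exponent $\la$. Let $\mu$ have a positive continuous hazard rate $q_0$ such that $\liminf_{+\infty}q_0>\la$ and $q_0\geq e^{\gamma x}$ near $-\infty$, for some $\gamma<\gamma(c)$. If $A\leq\cS_\mu A$, then $X(t)\leq ct+C$ for $t\geq0$.
\end{lemma}

\begin{proof}
Let $q$ be the hazard rate of the BGP. Outside a bounded interval, $q^\theta\leq q_0$ for all $\theta\geq0$. Inside, $q^\theta\to0$ as $\theta\to\infty$. So $W_0\preceq w^\theta$ for $\theta$ large, and Corollary \ref{cor:CP} applies.
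\end{proof}

\begin{proposition}\label{pro:order}
Consider two BGPs with $\rho_1\geq\rho_2$ and $\la_1\geq\la_2$. Then $c_1\leq c_2$. Equality holds only if $\rho_1=\rho_2$ and the two are translates of each other.
\end{proposition}

\begin{proof}
Suppose that $c_1>c_2$. By \eqref{left} and Lemma \ref{lem:speed}, we must have $\la_1=\la_2=:\la$. As $c_1>2\la$, we have $w_1\leq Ce^{-\la x}$, while $w_2\geq w_2(0)e^{-\la x}$ for $x\geq0$. Hence $w_1\leq Cw_2$ and $J_1\leq CJ_2$.

For $\theta$ large it follows that $A_1\vp_1\leq(A_2\vp_2)^\theta$ on $[\theta,\infty)$, and that $p_1(\theta)\leq p_2(0)$. Comparison in \eqref{p} gives $q_1\geq q_2^\theta$ on $[\theta,\infty)$. The same inequality holds on $(-\infty,-L]$ by \eqref{left}, with $L$ independent of $\theta$. It holds on $[-L,\theta]$ as in Step 2 of Lemma \ref{lem:slide}. Corollary \ref{cor:CP} now gives $c_1\leq c_2$, a contradiction.

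If $c_1=c_2$, the above asymptotics give $w_1\leq Cw_2$, and Lemma \ref{lem:slide} applies.
\end{proof}

\begin{theorem}\label{thm:liouville}
Every front is a BGP.
\end{theorem}

\begin{proof}
Let $u$ be a front with exponent $\la$, and let $\tau>0$. Since $X'$ and $W_t/W$ are bounded, Lemma \ref{lem:slide} applies to $u_1=u(\tau+\cdot,\cdot)$ and $u_2=u$. It gives $\theta_\tau$ such that
\be\label{timeshift}
W(t+\tau)\preceq W^{\theta_\tau}(t)\quad\text{for all }t,
\ee
and a limit $\tilde u$ of fronts $\Phi_{t_n}u$ which satisfies $\tilde u(\tau+\cdot,\cdot)=\tilde u^{\theta_\tau}$. Consequently
$$\theta_\tau=\sup_t\,[X(t+\tau)-X(t)].$$
As $\tau\to0$ we have $\theta_\tau/\tau\to\sup X'$. Along a subsequence, the fronts $\tilde u$ converge to a BGP with exponent $\la$ and rate $\sup X'$.

Exchanging $u_1$ and $u_2$, we get a BGP with exponent $\la$ and rate $\inf X'$. By Proposition \ref{pro:order} the two rates agree. So $X'\equiv c$ and $\theta_\tau=c\tau$.

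The two sides of \eqref{timeshift} now have the same integral against $e^x$, hence they are equal. Thus $f$ is a traveling wave. So is $A$, by \eqref{q}, and so is $e^{-x}U$, by uniqueness for its linear equation.
\end{proof}

\subsection{Log-concave initial data}

In this subsection $u$ is the solution with a datum of class (L). By Corollary \ref{cor:forward}$(i)$, $q(t,\cdot)$ is nondecreasing with limit $\la_0$. Ahead of the front, \eqref{q} transports the value $q$ at speed $2q$. A faster front must therefore meet a steeper tail, as the next lemma shows.

\begin{lemma}\label{lem:barrier}
Let $0<\ell<\la_0$, $\delta\in(0,1]$ and $L,t_0>0$. Assume that, for each $t\geq t_0$,
$$\text{either }\ q(t,X(t)+L)\geq\ell\qquad\text{or }\ X'(t)\geq2\ell+2\delta .$$
Then there is $K$ such that $q\geq\ell-Ke^{-\delta y}$ for $t\geq t_0$.
\end{lemma}

\begin{proof}
Let $D:=\ell-Ke^{-\delta y}-q$. For $K$ large, $D\leq0$ at $t=t_0$ and for $y\leq L$. Where $D>0$ we have $y>L$ and $q<\ell$, so the second alternative holds. There, by \eqref{q} and \eqref{X},
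$$D_t-D_{xx}+2qD_x=K\delta e^{-\delta y}(2q+\delta-X')+AWq\leq-K\delta^2e^{-\delta y}+\ab\ell e^{-y}.$$
This is nonpositive for $K$ large, and the maximum principle gives $D\leq0$.
\end{proof}

\begin{lemma}\label{lem:tight}
There are $\eta,L,C>0$ such that, for $t\geq1$,
$$q\geq1+\eta\ \text{ for }y\geq L,\qquad 1-W\leq C(e^{\eta y}+e^{-\eta t}).$$
\end{lemma}

\begin{proof}
Since $\ab>1$, we can fix $M\geq L_0$ and $\delta\in(0,1]$ with $\ab(1-e^{-M})^2\geq1+4\delta$. Then we fix $\e\in(0,\delta)$ and $L>0$ such that
$$1+\e<\la_0,\qquad \int_0^{L+M}e^{-\e y}dy\geq e^{2M}.$$
Suppose that $q(t,X+L)<1+\e$. By the monotonicity of $q$,
$$1\geq\int_{-M}^Le^yW\,dy\geq e^{M}\,W(t,X-M).$$
So $R\geq\ab(1-e^{-M})$ for $y\geq-M$, by \eqref{sat}. Then \eqref{X} gives
$$X'\geq1+\ab(1-e^{-M})^2\geq2(1+\e)+2\delta .$$
Lemma \ref{lem:barrier} with $\ell=1+\e$ yields the first estimate, for a larger $L$.

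It follows that $1-e^{-1}\leq\int_{-1}^\infty e^yW\,dy\leq CW(t,X-1)$. For $y\leq-L_0$, the function $F:=1-W$ therefore satisfies $F_t-F_{xx}=-\ab WF\leq-kF$, with $k>0$. For $\eta$ small, $C(e^{\eta y}+e^{-\eta t})$ is a supersolution there. This gives the second estimate.
\end{proof}

\begin{proposition}\label{pro:select}
As $t\to+\infty$, $\Phi_tu$ converges to a BGP with exponent $\la\leq\la_0$. If $\la<\la_0$, this BGP is critical.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tight}, the set $\Omega$ of limit points of $\Phi_tu$ is nonempty, compact and invariant under the flow $\Phi$. Its elements have nondecreasing hazard rates. Moreover $W\to1$ as $y\to-\infty$, uniformly on $\Omega$, and so $q(x)\leq-\log W(x+1)\to0$.

For $v\in\Omega$, the number $\la(v):=q(t,+\infty)\in[1+\eta,\la_0]$ does not depend on $t$. We apply Corollary \ref{cor:forward}$(ii)$ with $t_0=-\tau$ and $x_0=X(-\tau)-L$, and let $\tau\to\infty$, then $L\to\infty$. Since $X(0)=0$, this gives
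\be\label{entropy}
2\la(v)\leq\liminf_{\tau\to+\infty}\frac{-X(-\tau)}\tau\leq1+\ab .
\ee

\smallskip\noindent{\em Step 1. The smallest exponent.}
The function $\la(v)=\sup_xq(0,x)$ is lower semicontinuous. It attains its minimum $\la$ on a compact invariant set $\Omega_0$. By Dini's theorem, $q(0,x)\to\la$ as $x\to+\infty$, uniformly on $\Omega_0$. By invariance, all elements of $\Omega_0$ are fronts.

Theorem \ref{thm:liouville} and Proposition \ref{pro:order} show that $\Omega_0$ consists of a single BGP. Let $c$ be its rate. If $\la=\la_0$, then $\Omega=\Omega_0$ and we are done. So we assume that $\la<\la_0$.

\smallskip\noindent{\em Step 2. This BGP is critical.}
Suppose that $c>2\la+4\delta$ for some $\delta\in(0,1]$. We claim that the hypothesis of Lemma \ref{lem:barrier} holds with $\ell=\la+1/n$ and $L=t_0=n$, for some large $n$. Otherwise there would be $t_n\to\infty$ such that
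$$q(t_n,X(t_n)+n)<\la+1/n,\qquad X'(t_n)<2\la+4\delta .$$
A limit of $\Phi_{t_n}u$ would belong to $\Omega_0$ and satisfy $X'(0)<c$, which is impossible. The lemma now gives $\la(v)\geq\la+1/n$ on all of $\Omega$, a contradiction. Hence $c=2\la$.

\smallskip\noindent{\em Step 3. There is no larger exponent.}
Let $\bar c$ be the maximum, over invariant probability measures on $\Omega$, of the mean of the continuous function $v\mapsto X'(0)$. Limits of time averages are invariant measures. So \eqref{entropy} gives $2\la(v)\leq\bar c$ on $\Omega$, and it suffices to prove that $\bar c\leq c$.

Suppose that $\bar c>c$. The maximum is attained at an ergodic measure. By Birkhoff's theorem, some $v\in\Omega$ satisfies $X(t)/t\to\bar c$ both as $t\to+\infty$ and as $t\to-\infty$. Then $v\notin\Omega_0$, so $\la(v)>\la$.

Let $\gamma:=\gamma(\bar c)<\gamma(c)$ and $x=-(\bar c+2\gamma)\tau$. At time $-\tau$, at least half of the mass of $v$ lies within a bounded distance of $X(-\tau)=-\bar c\tau+o(\tau)$. By \eqref{heat}, as $\tau\to\infty$,
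$$q(0,x)\geq f(0,x)\geq e^{-(\ab+\gamma^2)\tau+o(\tau)}=e^{\gamma x+o(|x|)}.$$
Lemma \ref{lem:speed} gives $X(t)\leq ct+C$ for $t\geq0$, a contradiction. Thus $\Omega=\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bgp}]
Proposition \ref{pro:select}, applied to a Gaussian datum, provides a critical BGP. Let $\la_*$ be its exponent and $c_*=2\la_*$ its rate. Then $1<\la_*^2=I<\ab$.

A BGP with $\la>\la_*$ would have $c\geq2\la>c_*$, against Proposition \ref{pro:order}. The same proposition gives uniqueness for each $\la$, and the strict monotonicity of $c(\la)$. For $\la<\la_*$ we get $c>c_*>2\la$, so the BGP is not critical.

If $1<\la_0\leq\la_*$, the limit in Proposition \ref{pro:select} cannot be critical with exponent less than $\la_0$. It is therefore a BGP with exponent $\la_0$, which proves existence. Optimality follows from Proposition \ref{pro:unique}.

Finally, let $\rho_1>\rho_2$. If $\la_*(\rho_1)\geq\la_*(\rho_2)$, Proposition \ref{pro:order} would give $2\la_*(\rho_1)<2\la_*(\rho_2)$, which is absurd.
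\end{proof}

\subsection{Compactly supported initial data}

\begin{proof}[Proof of Theorem \ref{thm:main}$(ii)$]
It suffices to show that $\Phi_tu$ converges to the stated BGP. Uniform convergence on $\R$ then follows from \eqref{sat} and the bound on $f_x$. In case (L), this is Proposition \ref{pro:select} combined with Theorem \ref{thm:bgp}.

Assume (C), and let $\hat u$ be the solution with datum $\Gamma_1$. By Corollaries \ref{cor:forward}$(iii)$ and \ref{cor:CP},
$$\hat W^{-L}(t-1)\preceq W(t)\preceq\hat W^L(t-1)\qquad\text{for }t\geq1 .$$
We know that $\Phi_t\hat u$ converges to the critical BGP, whose hazard rate we call $q_*$. So every sequence $\Phi_{t_n}u$ with $t_n\to\infty$ has a limit point. With $y=x-c_*t$, this limit satisfies
$$q_*(y-2L)\leq q\leq q_*(y+2L).$$
It has all the properties of a front with exponent $\la_*$, except possibly $q_x\geq0$ for $y$ large.

To check this last one, set $d:=q-q_*(y)$. By \eqref{right}, $d=O(y^{-2})$ and $2q-c_*=O(y^{-1})$ as $y\to+\infty$, uniformly in $t$. In the variables $(t,y)$,
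$$d_t-d_{yy}+(2q-c_*)d_y=-2q_*'d+O(e^{-y})=O(y^{-4}).$$
The interior gradient estimate on parabolic cylinders of radius $y/2$ gives $d_y=O(y^{-3})$. Hence $q_x=y^{-2}+O(y^{-3})$, which is positive for $y$ large.

By Theorems \ref{thm:liouville} and \ref{thm:bgp}, the limit is the critical BGP normalized by $X(0)=0$. It does not depend on the sequence.
\end{proof}

\subsection{From the planner to Nash equilibria}

\begin{proof}[Proof of Theorem \ref{thm:nash}]
We indicate the discount rate by a superscript on $\cS$. In a Nash equilibrium $U\geq0$, so $A$ is nonincreasing in $x$. By \eqref{identity},
$$\cL_qJ=G[J,W]-E,\qquad E:=\int_x^\infty RUW\,dy\in[0,\ab J].$$
Thus $J$ is a subsolution of \eqref{Jeq} for the rate $\rho$, and a supersolution for the rate $\rho+\ab$. Lemma \ref{lem:mp} and Proposition \ref{pro:J} give
$$\cS_\mu^{\rho+\ab}A\leq A\leq\cS_\mu^{\rho}A,\qquad \frac Z{\rho+2\ab}\leq J\leq\frac Z\nu .$$
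Statement $(iii)$ follows from \eqref{tarski} and Propositions \ref{pro:unique} and \ref{pro:forward}.

We next show that $E\geq\delta J$ for $t\geq1$. For such times $f\leq M:=e^{\ab}\Gamma_1(0)$. If $x_1$ is the median of $f(t)$, then $W\geq1/4$ on $[x_1,x_1+1/(4M)]$. Hence
$$Z(x_1)\geq\frac{e^{x_1}}{16M},\qquad Z(-\infty)\leq(1+16M)Z(x_1).$$
So $J(x_1)\geq k\max\{e^{x_1},J(-\infty)\}$, where $k\in(0,1)$ depends only on $\rho$ and $\ab$. It follows that $R\geq a(k)/2$ on $[x_1,\infty)$, and
$$E(x)\geq\tfrac12a(k)\,J(\max\{x,x_1\})\geq\delta J(x),\qquad\delta:=\tfrac12k\,a(k).$$

Starting from $t=1$, we therefore have $\cS^{\rho+\ab}A\leq A\leq\cS^{\rho+\delta}A$. For a compactly supported datum we use Corollaries \ref{cor:forward}$(iii)$ and \ref{cor:CP}. They place $W$ between translates of the optimal plans with datum $\Gamma_1$ and discount rates $\rho+\ab$ and $\rho+\delta$. Theorems \ref{thm:main} and \ref{thm:bgp}$(iii)$ then give $(i)$.

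Finally, let the equilibrium be a traveling wave satisfying \eqref{crit}, and suppose that $c>c_*(\rho+\delta)$. By the bounds on $J$, its policy has the properties listed at the beginning of Section \ref{sec:waves}. So its hazard rate satisfies \eqref{left} and tends to $c/2>\la_*(\rho+\delta)$. Lemma \ref{lem:speed}, applied to the critical BGP for the rate $\rho+\delta$, gives a contradiction. This proves $(ii)$.
\end{proof}

\end{document}
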